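# Irreducible meandric systems and free cumulants by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica proved that the even generating function of irreducible meandric systems is the $R$-transform of the product of two classically independent standard semicircular variables. The known proofs decompose every meandric system canonically into irreducible components. We give a proof that needs no such decomposition. Minimal closed intervals are disjoint, so a single inclusion–exclusion gives the same recurrence for the irreducible systems and for the free cumulants. We also give a short proof of Nica's description of irreducible systems as complementary pairs in $NC(n)$.

## 1. Statements and earlier work

Write $[N]=\{1,\dots,N\}$. An *interval* is a nonempty set of consecutive integers. Two disjoint sets *cross* if there are $a<b<c<d$ with $a,c$ in one and $b,d$ in the other. The partitions of $[N]$ in which no two blocks cross form the lattice $NC(N)$. Its least element $0_N$ consists of singletons, and its greatest element $1_N$ has one block.

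A *meandric system* on $[N]$ is an ordered pair of non-crossing pairings of $[N]$. Their blocks are drawn as arches above and below a line, where they form closed curves. An interval is *closed* if it is a union of blocks of each pairing, that is, if no curve leaves it. The system is *irreducible* if its only closed interval is $[N]$. Let $I_N$ be the number of irreducible systems on $[N]$. It is $0$ for odd $N$.

The *free cumulants* $\kappa_k$ of a random variable $X$ with moments of all orders are defined by

$$
\mathbb E[X^N]=\sum_{\pi\in NC(N)}\ \prod_{V\in\pi}\kappa_{|V|}\qquad (N\ge1). \tag{1}
$$

Its *$R$-transform* is $R_X(z)=\sum_{k\ge1}\kappa_kz^k$.

The main theorem of [11] is the following.

**Theorem A** (Nica [11, Theorem 1.2]). *Let $\xi,\eta$ be classically independent centred semicircular variables of variance $1$. Then*

$$
R_{\xi\eta}(z)=\sum_{n\ge1}I_{2n}\,z^{2n}.
$$

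It is accompanied by a lattice description of the same numbers.

**Theorem B** (Nica [11, Theorem 1.1]). *For $n\ge 1$,*

$$
I_{2n}=\bigl|\{(\pi,\rho)\in NC(n)^2:\ \pi\vee\rho=1_n,\ \pi\wedge\rho=0_n\}\bigr|.
$$

### The known proofs

I know of two routes to Theorem A.

**By joins.** Nica translates irreducibility into the condition that the two pairings have join $1_{2n}$. He then applies the formula of Biane and Dehornoy [5, Theorem 1.2] for the free cumulants of a product of independent variables. One can shorten this by specializing their proof: sort all systems by the join $\tau$ of their two pairings, and show that the systems with join $\tau$ are exactly those built from an irreducible system on each block of $\tau$. Related arguments occur in Speicher [13] and Lehner [10].

**By the root component.** Lando and Zvonkin [9] found a functional equation for the generating function; see also [6]. Its proof shows that every nonempty system arises uniquely from an irreducible system through the first point, by inserting an arbitrary system after each of its points. As Nica observes [11, Remark 4.5], this equation coincides with the functional equation of the $R$-transform, which is derived from (1) by a similar decomposition [12, Lecture 10]. Beissinger [4] gave a general theory of such decompositions, and they remain the tool used for meandric systems in recent work [7, Section 8].

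Both routes rest on the existence and uniqueness of irreducible components. These components are in general not intervals, since other components may sit in their gaps.

### What is new

The theorems are Nica's. The contribution here is a proof of Theorem A that removes the decomposition step. It uses no joins, no product formula for cumulants, no functional equation and no part of Theorem B. Its only outside input is the textbook fact that $\mathbb E[\xi^N]$ is the number of non-crossing pairings of $[N]$, namely the Catalan number $C_{N/2}$ for even $N$ and $0$ for odd $N$ [12].

The technique of marking minimal substructures with signs is classical. It is the overlap-free case of the Goulden–Jackson cluster method [8]. Albert, Atkinson and Klazar [1, Section 3] applied it to the minimal blocks of a permutation, which is the closest model for our argument. Albert and Paterson [2] used the cluster method to bound meander numbers. To my knowledge it has not been used to prove Theorem A.

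Section 2 is the complete proof of Theorem A. Section 3 proves Theorem B by a shortened form of Nica's own argument.

## 2. Proof of Theorem A

Let $m_k=\mathbb E[(\xi\eta)^k]$, and let $\kappa_k$ be the free cumulants of $\xi\eta$. We consider two kinds of weighted *diagrams* on a finite ordered set:

- **(a)** meandric systems, each of weight $1$;
- **(b)** non-crossing partitions $\pi$, of weight $\prod_{V\in\pi}\kappa_{|V|}$.

For both kinds, the diagrams on $k$ points have total weight $m_k$. For (a) this is because $m_k=\mathbb E[\xi^k]\,\mathbb E[\eta^k]$, and for (b) it is the definition (1). The empty diagram has weight $m_0=1$.

For a partition, as for a system, call an interval *closed* if it is a union of blocks. Call the partition *irreducible* if the whole set is its only closed interval.

**Lemma.** *Fix either kind of diagram, and let $r_k$ be the total weight of the irreducible diagrams on $[k]$. Then for every $N\ge1$,*

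$$
\sum_{F}(-1)^{|F|}\,m_{N-\|F\|}\prod_{J\in F}r_{|J|}=0. \tag{2}
$$

*Here $F$ runs over all sets of pairwise disjoint intervals of $[N]$, including $F=\varnothing$, and $\|F\|$ is the number of points covered by $F$.*

*Proof.* Call an inclusion-minimal closed interval an *atom*. Every diagram on $[N]$ has an atom, since $[N]$ is closed. Distinct atoms are disjoint, since a nonempty intersection of closed intervals is a closed interval.

Sum $(-1)^{|F|}\operatorname{weight}(D)$ over all pairs $(D,F)$, where $D$ is a diagram on $[N]$ and $F$ is any subset of its set of atoms.

For fixed $D$, the signs add up to $(1-1)^{\#\text{atoms}}=0$.

For fixed $F$, choosing $D$ means choosing an irreducible diagram on each $J\in F$ and an arbitrary diagram on the remaining $N-\|F\|$ points. These choices are independent, because a block inside an interval cannot cross a block outside it. The weights multiply, so $F$ contributes the term shown in (2). ∎

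*Proof of Theorem A.* In (2), the term $F=\{[N]\}$ equals $-r_N$, and the other terms involve only $r_k$ with $k<N$. So the sequence $(m_k)$ determines the sequence $(r_k)$, and $r_N$ is the same for both kinds of diagram.

For (a), $r_N=I_N$.

For (b), recall that every non-crossing partition has a block that is an interval. Indeed, take a block $V$ with $\max V-\min V$ least; a gap in $V$ would enclose a block with a smaller difference. Thus the only irreducible partition is $1_N$, and $r_N=\kappa_N$.

Hence $\kappa_N=I_N$ for all $N\ge1$. ∎

**Example.** We have $m_2,m_4,m_6=1,4,25$, and all odd $m_k$ and $r_k$ vanish. Equation (2) gives $r_2=1$ and then the known values

$$
\begin{aligned}
r_4&=m_4-3r_2m_2+r_2^2=2,\\
r_6&=m_6-5r_2m_4+(6r_2^2-3r_4)m_2+2r_2r_4-r_2^3=8.
\end{aligned}
$$

## 3. Proof of Theorem B

First note that for $\pi_1,\dots,\pi_d\in NC(n)$,

$$
\pi_1\vee\dots\vee\pi_d\ne1_n\iff\text{some interval }K\ne[n]\text{ is closed for every }\pi_i. \tag{3}
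$$

For "$\Rightarrow$", take an interval block of the join. For "$\Leftarrow$", the partition $\{K,[n]\setminus K\}$ is a non-crossing upper bound.

We use the standard doubling bijection $A$ from $NC(n)$ to the non-crossing pairings of $[2n]$ [12, Lecture 9]. Write $i^-=2i-1$ and $i^+=2i$. A block $\{v_1<\dots<v_k\}$ of $\pi$ gives the list

$$
v_1^-,\ v_1^+,\ v_2^-,\ v_2^+,\ \dots,\ v_k^-,\ v_k^+,
$$

and $A(\pi)$ pairs each plus term with the cyclically next term of its list.

An interval $J\subseteq[2n]$ meets each list in a run of consecutive terms.

> $(*)$ A run is a union of arches exactly when it is empty, is the whole list, or begins with a plus term and ends with a minus term.

Indeed, such runs are unions of arches. Conversely, if a run begins with a minus term or ends with a plus term, it contains the partner of that term only when it is the whole list.

A closed interval of $A(\pi)$ has even size, so there are two types of interval to examine.

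**Type 1: $J=[p^-,q^+]$ with $p\le q$.** Every nonempty run begins with a minus term. By $(*)$, $J$ is closed for $A(\pi)$ if and only if $[p,q]$ is closed for $\pi$.

**Type 2: $J=[p^+,q^-]$ with $p<q$.** Here $J$ is closed for $A(\pi)$ if and only if $p$ and $q$ share a block of $\pi$. If $J$ is closed, the run beginning at $p^+$ ends at some $v^-$. Then $v^-\in J$ and $v^+\notin J$, so $v=q$. Conversely, if $p$ and $q$ share a block, its run goes from $p^+$ to $q^-$. Every other run is empty or a whole list, because $\pi$ is non-crossing.

Now consider the system $(A(\pi),A(\rho))$. By (3), it has a proper closed interval of type 1 exactly when $\pi\vee\rho\ne1_n$. It has a closed interval of type 2, necessarily proper, exactly when two points share a block in both $\pi$ and $\rho$. The latter means $\pi\wedge\rho\ne0_n$. So the system is irreducible if and only if $\pi\vee\rho=1_n$ and $\pi\wedge\rho=0_n$. Since $A$ is a bijection, Theorem B follows. ∎

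Applying (3) to the two pairings shows that irreducibility is also equivalent to $A(\pi)\vee A(\rho)=1_{2n}$. This recovers all of [11, Proposition 3.4].

## 4. Remarks

These remarks are not needed for the proofs above.

**Voiculescu's definition of the $R$-transform.** Put $f(z)=\sum_{N\ge1}I_Nz^N$. Read from left to right, a family $F$ in (2) is a word whose letters are uncovered points and intervals. Give an uncovered point the weight $z\xi\eta$, and an interval of length $j$ the weight $-I_jz^j$. The Lemma for meandric systems then says, as an identity of formal power series,

$$
\mathbb E\sum_{\ell\ge0}\bigl(z\xi\eta-f(z)\bigr)^\ell=\mathbb E\left[\frac1{1+f(z)-z\xi\eta}\right]=1.
$$

With the Cauchy transform $G(w)=\sum_{k\ge0}m_kw^{-k-1}$, this reads

$$
G\!\left(\frac{1+f(z)}{z}\right)=z.
$$

This is Voiculescu's defining equation for the $R$-transform [14], in the normalization used here. So with that definition, diagrams of kind (b) are unnecessary, and the Lemma alone is Theorem A. For kind (b), identity (2) is the known statement that Anshelevich's free Appell polynomials [3] of positive degree have mean zero.

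**The Biane–Dehornoy formula.** The result on which Nica's proof depends follows from the same argument. Let $X_1,\dots,X_d$ be independent, with moments of all orders. In (a), use tuples $(\pi_1,\dots,\pi_d)$ of non-crossing partitions, with weight $\prod_i\prod_{V\in\pi_i}\kappa_{|V|}(X_i)$, and call an interval closed if it is closed for every $\pi_i$. The total weight on $k$ points is $\mathbb E[(X_1\cdots X_d)^k]$. Section 2 applies unchanged, with $X_1\cdots X_d$ in place of $\xi\eta$. By (3) it gives

$$
\kappa_N(X_1\cdots X_d)=\sum_{\pi_1\vee\dots\vee\pi_d=1_N}\ \prod_{i=1}^d\ \prod_{V\in\pi_i}\kappa_{|V|}(X_i),
$$

which is [5, Theorem 1.2].
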